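# A short proof that Neretin's group has no lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bader, Caprace, Gelander and Mozes proved that the group of almost automorphisms of a regular tree has no lattice. We give a short, self-contained proof that treats all valencies, and both uniform and non-uniform lattices, at once. It rests on the orbit–stabiliser formula, one commutator identity and the birthday paradox.

## 1. The theorem and earlier proofs

A *lattice* in a locally compact group $G$ is a discrete subgroup $\Gamma$ such that $G/\Gamma$ carries a $G$-invariant Radon probability measure.

Fix $d\ge2$ and let $T$ be the $(d+1)$-regular tree. An *almost automorphism* of $T$ is an isomorphism between the complements of two finite subtrees. Two of these are identified if they agree outside a finite set. They form Neretin's group $\mathcal N_d$ [Ne], a locally compact group in which $\operatorname{Aut}(T)$ is an open subgroup (see [GL]).

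Fix an edge of $T$. Let $K_n$ be the set of vertices at distance $n$ from it, so that $k_n:=|K_n|=2d^n$. Let $F_n$ be the forest spanned by $K_n\cup K_{n+1}\cup\cdots$. It consists of $k_n$ isomorphic trees rooted at the points of $K_n$. Put
$$O_n=\operatorname{Aut}(F_n)\le \mathcal N_d,\qquad O=\bigcup_{n\ge0}O_n .$$
The union is increasing, and $O$ is an open subgroup of $\mathcal N_d$.

**Theorem.** *Let $d\ge 2$. A locally compact group containing $O$ as an open subgroup has no lattice. In particular, neither $\mathcal N_d$ nor $O$ has a lattice.*

The result is due to Bader, Caprace, Gelander and Mozes [BCGM, Theorems 1 and 2]. I know of two earlier proofs for $\mathcal N_d$.

* The proof in [BCGM] shows that a lattice yields subgroups of index at most $c\,d^{k_n}$ in $\operatorname{Sym}(K_n)$, and then establishes a structure theorem for such subgroups. This takes an analysis of orbits and block systems, Babai's bounds on the orders of primitive groups [Ba1, Ba2], and entropy estimates for multinomial coefficients. For uniform lattices, and for $d=2$, that paper gives separate arguments using the Prime Number Theorem and a theorem of Jordan. Lederle [Le] extended the method to certain coloured Neretin groups.

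* Zheng [Zh] proved the stronger theorem that $\mathcal N_d$ has no non-trivial invariant random subgroup. Her proof combines probability estimates for random conjugates in finite subquotients, the Praeger–Saxl bound for primitive groups [PS], and a theorem of Dudko and Medynets on Higman–Thompson groups [DuM].

**What is new** is the proof, which makes two simplifications.

1. Comparing two opposite chains of point stabilisers shows directly that every large permutation group contains a large alternating group (Section 2). This replaces the analysis of orbits, blocks and primitive groups.
2. After a random conjugation, the birthday paradox shows that a single such alternating group already contradicts discreteness (Section 3). Any exponential bound on the index then suffices, so no entropy estimates or case distinctions are needed.

The groups $O_n$, the index estimate and the use of double transpositions of siblings come from [BCGM]. Random conjugation in these finite quotients appears in [Zh]. Obtaining a 3-cycle as the commutator of two permutations whose supports share one point is the classical device of Bochert [Bo]; see [DiM, §3.3]. Everything we need from these ideas is proved below.

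## 2. Large permutation groups contain large alternating groups

Permutations act on the left. For a subset $Z$, we write $\operatorname{Alt}(Z)$ for the group of even permutations that fix every point outside $Z$.

**Lemma.** *If $H\le\operatorname{Sym}(k)$ and $|H|>k^{k/2}$, then $H$ contains $\operatorname{Alt}(Z)$ for some set $Z$ with $|Z|\ge|H|^{1/k}$.*

*Proof.* Let $L_i$ and $R_i$ be the subgroups of $H$ consisting of the elements supported in $\{1,\dots,i\}$ and in $\{i,\dots,k\}$, respectively. Set $L_0=R_{k+1}=1$. Let $A_i$ and $B_i$ be the orbits of the point $i$ under $L_i$ and $R_i$. The stabiliser of $i$ in $L_i$ is $L_{i-1}$, and its stabiliser in $R_i$ is $R_{i+1}$. Hence
$$\prod_{i=1}^k|A_i|=|H|=\prod_{i=1}^k|B_i| .$$
So we can fix $i$ with $|A_i||B_i|\ge|H|^{2/k}>k$. Each factor is at most $k$, so neither orbit equals $\{i\}$. The set $Z=A_i\cup B_i$ has at least $\max(|A_i|,|B_i|)\ge|H|^{1/k}$ points.

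For $z\in Z\setminus\{i\}$, let $t_z$ be the transposition $(i\ z)$. Take any $a\in A_i\setminus\{i\}$ and $b\in B_i\setminus\{i\}$, so that $a<i<b$. Choose $g\in L_i$ and $h\in R_i$ with $g(i)=a$ and $h(i)=b$. The permutations $g$ and $t_a$ agree on $\{i,\dots,k\}$, which contains the support of $h$. Therefore $ghg^{-1}=t_aht_a$. Since $h$ fixes $a$,
$$ghg^{-1}h^{-1}=t_a\,(ht_ah^{-1})=(i\ a)(b\ a)=t_bt_a .$$
This element lies in $H$, so $t_aH=t_bH$.

As $a$ and $b$ range independently over non-empty sets, all the $t_z$ lie in one left coset of $H$. Thus $H$ contains every product $t_zt_{z'}$. The $t_z$ generate $\operatorname{Sym}(Z)$, so each element of $\operatorname{Alt}(Z)$ is a product of an even number of them, and hence lies in $H$. ∎

## 3. Proof of the theorem

For $n\geq 1$, call two distinct vertices of $K_n$ *siblings* if they have a common neighbour in $K_{n-1}$. The action on the roots of $F_n$ gives a surjective homomorphism
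$$\pi_n:O_n\to\operatorname{Sym}(K_n).$$
Its kernel $U_n$ is the group of automorphisms of $T$ that fix $K_0\cup\dots\cup K_n$ pointwise. Three facts follow at once from the definitions.

* **(a)** The open subgroups $U_0\ge U_1\ge\cdots$ form a basis of identity neighbourhoods, and $U_0\le O_n$ for all $n$.
* **(b)** If $g\in O_n$ and $\pi_n(g)$ sends each vertex to itself or to a sibling, then $g\in U_{n-1}$.
* **(c)** Since $U_j/U_{j+1}\cong\operatorname{Sym}(d)^{k_j}$, we have $[U_0:U_n]=(d!)^{k_0+\dots+k_{n-1}}\le(d!)^{k_n}$.

Let $G$ contain $O$ as an open subgroup, and suppose that $\Gamma\le G$ is a lattice. Let $\nu$ be the invariant probability measure on $G/\Gamma$, and let $o=\Gamma$ be the base point. Put
$$w=\nu(U_0\,o).$$
Then $w>0$, because every compact subset of $G/\Gamma$ is covered by finitely many translates of the open set $U_0\,o$.

Consider the sets
$$E_n=\{g\Gamma\in G/\Gamma:\ g\Gamma g^{-1}\cap U_n\ne1\}.$$
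Each $E_n$ is $U_n$-invariant, hence open. These sets decrease, and their intersection is empty because every conjugate of $\Gamma$ is discrete. So
$$\nu(E_n)\to0. \tag{1}$$
We contradict this by showing that $\nu(E_{n-1})\ge w/2$ for all large $n$. Write
$$k=k_n,\qquad S=\operatorname{Sym}(K_n),\qquad H=\pi_n(\Gamma\cap O_n).$$

### Step 1. The group $H$ contains a large alternating group

For $\sigma\in S$, call $C_\sigma=\pi_n^{-1}(\sigma)\,o$ a *cell*. If $\pi_n(g)=\sigma$, then $C_\sigma=U_n\,g\,o=g\,U_n\,o$. So the cells are the $U_n$-orbits in $O_n\,o$, and they all have the same measure $m=\nu(U_n\,o)$. Moreover, $C_\sigma=C_{\sigma'}$ if and only if $\Gamma$ meets $\pi_n^{-1}(\sigma^{-1}\sigma')$, that is, if and only if $\sigma H=\sigma'H$.

There are therefore $[S:H]$ disjoint cells, which gives $[S:H]\,m\le1$. By (c), at most $(d!)^k$ cells cover $U_0\,o$, which gives $w\le(d!)^k\,m$. Using $k!\ge(k/e)^k$ and $w\ge w^k$, we obtain
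$$|H|\ \ge\ m\,k!\ \ge\ \frac{w\,k!}{(d!)^k}\ \ge\ (\delta k)^k,\qquad\text{where }\ \delta=\frac{w}{e\cdot d!}.$$
The constant $\delta>0$ does not depend on $n$. For large $n$ we have $\delta k>\sqrt k$, and the Lemma gives a set $Z\subseteq K_n$ with
$$|Z|\ge\delta k\qquad\text{and}\qquad\operatorname{Alt}(Z)\le H .$$

### Step 2. Most translates of $Z$ contain two pairs of siblings

Call $\sigma\in S$ *good* if $\sigma(Z)$ contains two disjoint pairs of siblings. Let $s=\lfloor\delta k/2\rfloor$, and choose $\sigma\in S$ uniformly at random.

Reveal the images of $s$ given points one at a time. Suppose the first $j$ images include no pair of siblings. Then $j(d-1)\ge j$ of the unused vertices are siblings of these images, so the next image creates a sibling pair with probability at least $j/k$. The probability that the $s$ images include no sibling pair is thus at most
$$\prod_{j=0}^{s-1}\Bigl(1-\frac jk\Bigr)\le\exp\Bigl(-\frac{s(s-1)}{2k}\Bigr).$$
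This tends to $0$ as $n\to\infty$, so it is at most $1/4$ for large $n$. Applying the bound to two disjoint $s$-element subsets of $Z$ shows that at least half of all $\sigma\in S$ are good.

### Step 3. If $\sigma$ is good, then $C_\sigma\subseteq E_{n-1}$

Let $\{x,x'\}$ and $\{y,y'\}$ be disjoint sibling pairs in $\sigma(Z)$, and let $g\in\pi_n^{-1}(\sigma)$. Then
$$(x\ x')(y\ y')\ \in\ \operatorname{Alt}(\sigma(Z))\ \le\ \sigma H\sigma^{-1}\ =\ \pi_n(g\Gamma g^{-1}\cap O_n).$$
A preimage of this permutation in $g\Gamma g^{-1}\cap O_n$ is non-trivial, and it lies in $U_{n-1}$ by (b). Hence $g\Gamma\in E_{n-1}$, as claimed.

### Conclusion

Each cell equals $C_\sigma$ for exactly $|H|$ permutations $\sigma$. By Steps 2 and 3, at least half of the cells lie in $E_{n-1}$. The cells have equal measure and partition $O_n\,o$, which contains $U_0\,o$. So for all large $n$,
$$\nu(E_{n-1})\ \ge\ \tfrac12\,\nu(O_n\,o)\ \ge\ \tfrac w2 .$$
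This contradicts (1). ∎

## 4. Remarks

These remarks are not needed for the proof.

**Why we conjugate.** An arbitrary exponential bound on the index does not force $H$ itself to contain a non-trivial tree automorphism. To see this, colour the vertices of $F_0$ with $d+1$ colours so that the children of each vertex receive the $d$ colours other than its own. The colour-preserving permutations of $K_n$ form a subgroup of index at most $(d+1)^{k_n}$. The colours on $K_n$ determine those on all earlier levels, and siblings have different colours. Hence this subgroup meets $\pi_n(U_0)$ trivially. This is why [BCGM] must keep track of the base of the exponential, and random conjugation removes that need.

**The exponent in the Lemma is optimal.** For even $k$, let $\operatorname{Sym}(k/2)$ act diagonally on two copies of $\{1,\dots,k/2\}$. This group has order $k^{(1/2-o(1))k}$ and contains no 3-cycle.

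**Other root degrees.** The value $k_0=2$ played no role. With $k_n=rd^n$, the same proof applies word for word to the group $\mathcal N_{d,r}$ of almost automorphisms of a forest of $r\ge1$ rooted $d$-ary trees.
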